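\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Fast regression with an $\ell_\infty$ guarantee:\\
a short proof and a necessary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Price, Song and Woodruff stated that least squares, sketched with a subsampled
randomized Hadamard transform (SRHT) of $d^{1+\gamma}/\eps^2$ rows, has
normalized error at most $\eps/\sqrt d$ in any fixed direction, for every
$\gamma>0$. We show that the statement as printed is false for $\gamma<1/4$ and
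true for $\gamma>1/4$. It becomes true for every $\gamma>0$, and even with
$O(\eps^{-2}d\log^3 n)$ rows, if the input rows are first shuffled. This also
proves the Count-Sketch clause of their theorem with no change to the
algorithm. The proof of the corrected theorem is short: its core is one linear
identity and a comparison with the moments of a binomial variable.
\end{abstract}

\section{Introduction}

Let $n=2^\nu$, index coordinates by $\F_2^\nu$, and put
$\chi_i(k)=(-1)^{i\cdot k}$. The SRHT with $m\le n$ rows is
$S=\sqrt{n/m}\,RHD$. Here $H_{ik}=\chi_i(k)/\sqrt n$, the matrix
$D=\diag(\sigma_k)$ holds independent uniform signs, and $R$ selects a
uniformly random set of $m$ coordinates. Section~\ref{sec:repl} treats sampling
with replacement.

Fix $A\in\R^{n\times d}$ of rank $d$, $b\in\R^n$ and $a\in\R^d$. Let
$x^*=A^\dagger b$ and $r=b-Ax^*$, and let $x'$ minimize $\|S(Ax-b)\|$. Unmarked
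norms are Euclidean or spectral. The guarantee in question is
\begin{equation}\label{G}
 |\ip{a,x'-x^*}|\le \frac{\eps}{\sqrt d}\,\|a\|\,\|r\|\,\|A^\dagger\|.
\end{equation}
A union bound over $a=e_1,\dots,e_d$ turns it into a bound on
$\|x'-x^*\|_\infty$.

\paragraph{Previous results.}
The main theorem of Price, Song and Woodruff \cite[Theorem 1]{PSW} has two
clauses, each for arbitrary constants $\gamma,c>0$.
\begin{enumerate}
\item[(I)] If $n\le\mathrm{poly}(d)$, the SRHT with $m=d^{1+\gamma}/\eps^2$
satisfies \eqref{G} with probability $1-d^{-c}$.
\item[(II)] For larger inputs, the same holds if a Count-Sketch with
$\mathrm{poly}(d)$ rows is applied first.
\end{enumerate}
Their formal version of (I), Theorem 10, allows $\log n=d^{o(1)}$ and takes
$\gamma=\Theta(\sqrt{\log\log n/\log d})$. Song, Ye, Yin and Zhang \cite{SYYZ}
gave a shorter argument claiming $m=O(\eps^{-2}d\log^3(n/\delta))$ for failure
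probability $\delta$.

Song and Zhang \cite{SZ} recently found gaps in both proofs. The first drops
terms from a second moment, and the second applies a bound for fixed vectors to
a vector that depends on $S$. They note that the unaffected parts of \cite{PSW}
give $m=\widetilde O(\eps^{-2}d+\eps^{-1}d^{3/2})$, and they leave open whether
the claimed SRHT bound is true. They prove \eqref{G} with
$O(\eps^{-2}d\log(1/\delta))$ rows for a different sketch, based on Gaussian
pooling. It pads the input to $\widetilde O(n+\eps^{-2}d^3)$ rows and takes
time $\widetilde O(nd+\eps^{-2}d^4)$.

\paragraph{What is new.}
Clause (I) cannot be proved as printed, because it is false
(Theorem~\ref{thm:false}). We give a short proof of (II), and of (I) with a
random shuffle added (Theorem~\ref{thm:main}). We also find how many rows are
needed without the shuffle (Theorem~\ref{thm:plain}).

Throughout, $0<\eps\le1$, $0<\delta\le1/2$ and $L=\log(2n/\delta)$. The letter
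$C$ denotes a sufficiently large absolute constant, and $\lesssim$ hides
absolute constants. With $\ell_k=(AA^\dagger)_{kk}$ the leverage scores, put
\[
 \hat\ell(s)=\sum_k\chi_s(k)\ell_k,\qquad
 \kappa(A)=\max_{s\ne0}|\hat\ell(s)|.
\]

\begin{theorem}\label{thm:main}
Let $m\ge C\eps^{-2}dL^3$. Then \eqref{G} holds with probability at least
$1-\delta$ in each of these cases.
\begin{enumerate}
\item[(a)] The sketch is $S$, and also $m\ge C\kappa(A)^2L$.
\item[(b)] The sketch is $S\Pi$, where $\Pi$ is an independent uniform
permutation matrix.
\item[(c)] The input has any number of rows and the sketch is $ST$, where $T$
is an independent Count-Sketch with $n\ge Cd^3/(\eps^2\delta)$ rows. (Each
column of $T$ independently has one random sign in a uniformly random row.)
\end{enumerate}
\end{theorem}

For $\delta=d^{-c}$ and large $d$ we have $CL^3\le d^\gamma$, in both the
informal and the formal regime of \cite{PSW}. So (c) proves (II), and (b) gives
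all the parameters of (I). The sketch in (b) is oblivious and is still applied
in time $O(nd\log n)$.

\begin{theorem}\label{thm:false}
Let $d\to\infty$ through powers of two, let $n=d^3$, and let
$d\log^6d\le m\le d^{4/3}/\log d$. There are $A,b$ with
$\|A^\dagger\|=\|r\|=1$ for which the SRHT gives, with probability $1-o(1)$,
\[
 \ip{e_1,x'-x^*}=(1+o(1))\,\frac{d^2}{4\pi m^2}.
\]
\end{theorem}

For constant $\eps$ and $\gamma<1/4$, this error has order
$d^{-2\gamma}\gg d^{-1/2}$. That refutes (I), its formal version and its
$\ell_\infty$ conclusion. Taking $\eps=d^{-1/10}$ refutes the SRHT claim of
\cite{SYYZ}.

\begin{theorem}\label{thm:plain}
For every $A,b,a$, the unmodified SRHT satisfies \eqref{G} with probability at
least $1-\delta$ if
$m\ge C(\eps^{-2}dL^3+\eps^{-1/2}d^{5/4}L^2)$.
\end{theorem}

Thus (I) holds as printed for every $\gamma>1/4$ and large $d$. By
Theorem~\ref{thm:false}, the second term is sharp up to logarithms whenever it
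dominates.

The proof of Theorem~\ref{thm:main} is entirely in Section~\ref{sec:main}.
Parts (a) and (b) use no subspace embedding, no matrix concentration and no
enumeration of index patterns. The only result they quote is the standard tail
bound for linear and quadratic forms in random signs.

\paragraph{Credit.}
Flattening by $HD$ is due to Ailon and Chazelle \cite{AC}. A Neumann series is
the starting point of \cite{PSW}. Bounding its terms entrywise under Bernoulli
sampling goes back to \cite{CRT}, and Section~\ref{sec:plain} handles low-order
terms in the manner of \cite{CR}. Centering both a projection and a coordinate
selector is familiar from the spectral theory of random subframes \cite{Ku}.
Our identity \eqref{fix} is related to the $m/(m-d)$ correction for inversion
bias \cite{DLDM,NGDL}. The shuffled SRHT appears in the asymptotic analysis of
\cite{DL}.

\section{The short proof}\label{sec:main}

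\subsection{Change of basis}

Put $Q=HD$, which is orthogonal, and
\[
 P=QAA^\dagger Q^\top,\qquad \alpha=Q(A^\dagger)^\top a,\qquad
 \rho=Qr,\qquad y=QA(x'-x^*).
\]
Then $P$ is an orthogonal projection of rank $d$, with $P\alpha=\alpha$ and
$P\rho=0$. Also $\ip{a,x'-x^*}=\ip{\alpha,y}$ and
$\|\alpha\|\le\|a\|\|A^\dagger\|$. Write $\Omega=R^\top R=\diag(\omega_i)$. The
normal equations of the sketched problem give
\begin{equation}\label{normal}
 Py=y,\qquad P\Omega(\rho-y)=0.
\end{equation}
By homogeneity, assume $\|\alpha\|=\|\rho\|=1$. We must show that
$|\ip{\alpha,y}|\le\eps/\sqrt d$ for every solution $y$ of \eqref{normal}.
(If $\rho=0$, the same proofs bound $\ip{\alpha,y}$ on a linear space of
solutions, so it vanishes.)

We use the following consequence of Bonami's inequality
\cite[Theorem 9.23]{OD}. If $Z$ is a polynomial of degree $k\le2$ in
independent uniform signs and $t\ge1$, then
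\begin{equation}\label{bonami}
 \Pr\bigl[\,|Z|>Ct^{k/2}(\E Z^2)^{1/2}\bigr]\le e^{-t}.
\end{equation}
Each coordinate of $\alpha$ or $\rho$ is linear in the signs, with second
moment $1/n$. Moreover,
\[
 nP_{ij}-\hat\ell(i+j)
 =\sum_{k\ne l}\chi_i(k)\chi_j(l)(AA^\dagger)_{kl}\,\sigma_k\sigma_l
\]
has second moment at most $2\|AA^\dagger\|_F^2=2d$. Hence, with probability at
least $1-\delta/2$,
\begin{equation}\label{flat}
 \|\alpha\|_\infty,\ \|\rho\|_\infty\lesssim\sqrt{L/n},\qquad
 \max_{i,j}|nP_{ij}-\hat\ell(i+j)|\lesssim L\sqrt d.
\end{equation}
Fix such a $D$. Only the sampling remains random.

\subsection{The sampling lemma}

Put $q=m/n$, $\tau=d/n$ and $B=P-\tau I$.

\begin{lemma}\label{lem}
Suppose $\max_{i,j}|B_{ij}|\le\mu$ and
$\|\alpha\|_\infty,\|\rho\|_\infty\le h$, where $\mu,h>0$. Let
$K\ge\log_2(8n)$ be an integer. Suppose $m\ge2\max(d,K)$ and
$\theta:=8\mu n\sqrt{K/m}\le1/2$. Then, with probability at least
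$1-2K(n+2)^3e^{-K}$, every solution of \eqref{normal} satisfies
\[
 |\ip{\alpha,y}|\le48\,h^2n\sqrt{K/m}.
\]
\end{lemma}

\begin{proof}
Rescale $\alpha$ and $\rho$ so that $h=\mu$. Let $\mathcal U$ consist of
$\alpha$, $\rho$ and the columns of $B$. All entries of these vectors are at
most $\mu$ in absolute value.

\medskip\noindent\emph{Step 1: replace $P$ by $B$.}
Define
\[
 \xi_i=\frac{\omega_i/q-1}{1-\tau},\qquad \Xi=\diag(\xi_i),\qquad
 z=\rho-y,\qquad w=(I-\tau\Xi)^{-1}z,\qquad v=\Xi w.
\]
The inverse exists because $\tau\xi_i\le\tau/q\le1/2$. We have
$z+v=(I+(1-\tau)\Xi)w=\Omega w/q$. This is a scalar multiple of $\Omega z$,
since $\xi_i$ takes the same value at all sampled $i$. So \eqref{normal} gives
$Pv=-Pz=y$. Then $w=z+\tau v=\rho-Bv$, and therefore
\begin{equation}\label{fix}
 v=\Xi(\rho-Bv),\qquad \ip{\alpha,y}=\ip{\alpha,v}.
\end{equation}

\medskip\noindent\emph{Step 2: compare with a binomial variable.}
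Let $N_k=\Xi(B\Xi)^{k-1}$. We claim that, with the stated probability,
\begin{equation}\label{terms}
 |u^\top N_ku'|\le\mu\theta^k
 \qquad\text{for all }u,u'\in\mathcal U\text{ and }1\le k\le K.
\end{equation}
First let the $\omega_i$ be independent Bernoulli$(q)$ variables. Every odd
moment of $\xi_i$ is zero or has the sign of $1-2q$. So every monomial of even
degree in $\xi_1,\dots,\xi_n$ has nonnegative expectation. Now $u^\top N_ku'$
is a sum over all $(i_1,\dots,i_k)$ of $\xi_{i_1}\cdots\xi_{i_k}$ times a fixed
coefficient of size at most $\mu^{k+1}$. For even $p$, comparing term by term
gives
\begin{equation}\label{compare}
 \E(u^\top N_ku')^p\le\mu^{(k+1)p}\,\E\Bigl(\sum_i\xi_i\Bigr)^{kp}.
\end{equation}
Here $|\sum_i\xi_i|\le2n|Y|/m$, where $Y=\sum_i\omega_i-m$. For even $s\le m$
we have $\E Y^s\le2(sm)^{s/2}$. Indeed, $\E e^{\pm tY}\le e^{mt^2}$ for
$0\le t\le1$; take $t=\sqrt{s/m}$ and apply $x^s\le(s/e)^se^x$ to $x=t|Y|$.

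Choose an even $p$ with $K\le kp\le2K$. Then \eqref{compare} is at most
\[
 2\mu^p\bigl(2\mu n\sqrt{2K/m}\bigr)^{kp}\le2(\mu\theta^k)^pe^{-kp}.
\]
By Markov's inequality and a union bound, \eqref{terms} fails with probability
at most $2K(n+2)^2e^{-K}$. Finally, condition on $\sum_i\omega_i=m$ to get a
uniform set of $m$ coordinates. Since $m$ is the mode of the binomial, this
event has probability at least $1/(n+1)$. The claim follows.

\medskip\noindent\emph{Step 3: sum.}
Iterating \eqref{fix} gives
\[
 v=\sum_{k=1}^K(-1)^{k-1}N_k\rho+(-1)^KN_KBv.
\]
Let $M=\max_{u\in\mathcal U}|\ip{u,v}|$. By \eqref{fix},
$\|v\|_1\le(\mu+M)\sum_i|\xi_i|\le4n(\mu+M)$. The hypotheses give $\mu\le1$ and
$4n\theta^K\le\theta$. So \eqref{terms} yields
\[
 M\le2\mu\theta+\mu\theta^K\|v\|_1\le2\mu\theta+\theta(\mu+M).
\]
Hence $|\ip{\alpha,y}|\le M\le6\mu\theta=48\mu^2n\sqrt{K/m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

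\noindent(a) Since $\hat\ell(0)=d$, the bounds \eqref{flat} allow
$\mu\lesssim(\kappa(A)+L\sqrt d)/n$ and $h\lesssim\sqrt{L/n}$. Take
$K=\Theta(L)$ large enough that the failure probability in Lemma~\ref{lem} is
at most $\delta/2$. The assumptions on $m$ give the hypotheses of the lemma.
Thus $|\ip{\alpha,y}|=O(L^{3/2}/\sqrt m)$, which is at most $\eps/\sqrt d$ for
large $C$.

\medskip\noindent(b) Shuffling does not change $x^*$, $\|r\|$ or
$\|A^\dagger\|$. Fix $s\ne0$ and pair each position where $\chi_s=1$ with one
where $\chi_s=-1$. Condition on which two rows land in each pair. Then
$\hat\ell(s)$, computed for $\Pi A$, is a sum $\sum\pm(\ell_k-\ell_{k'})$ with
independent signs. Its second moment is at most $\sum_k\ell_k^2\le d$. By
\eqref{bonami} and a union bound, $\kappa(\Pi A)\lesssim\sqrt{dL}$ with
probability at least $1-\delta/2$. Apply (a) with $\delta/2$.

\medskip\noindent(c) Let $U$ be an orthonormal basis of the range of $A$, and
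let $V=[U,\ r/\|r\|]$, omitting the last column if $r=0$. The usual
second-moment bound for Count-Sketch \cite{NN} is
$\E\|V^\top T^\top TV-I\|_F^2\le2(d+1)^2/n$. So
$\|V^\top T^\top TV-I\|\le\eps/(2\sqrt d)$ with probability at least
$1-\delta$. In that case the solution $x_T$ of the problem $(TA,Tb)$ satisfies
\[
 \|x_T-x^*\|=\|A^\dagger U(U^\top T^\top TU)^{-1}U^\top T^\top Tr\|
 \le\frac{\eps}{\sqrt d}\|A^\dagger\|\|r\|.
\]
Also $\|(TA)^\dagger\|\le\sqrt2\|A^\dagger\|$ and
$\|T(Ax_T-b)\|\le\|Tr\|\le\sqrt2\|r\|$. Since $T$ and $\Pi T$ have the same
law, we may apply (b) to $(TA,Tb)$. This gives \eqref{G} with $3\eps$ and
$2\delta$ in place of $\eps$ and $\delta$. Adjusting $C$ finishes the proof.
\qed

\section{The counterexample: proof of Theorem~\ref{thm:false}}

We rotate a coordinate subspace indexed by a subgroup into one indexed by a set
with no additive structure. The regression error along the way is essentially
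the derivative of the log-determinant of the sketched Gram matrix. The two
endpoints differ in its fourth Taylor term.

Here and in Section~\ref{sec:plain} we use the matrix Chernoff bound
\cite{Tr}. If $u_t\in\R^k$ are independent, $\sum_t\E u_tu_t^\top=I$ and
$\|u_t\|^2\le\lambda$, then
\begin{equation}\label{chernoff}
 \Pr\Bigl[\bigl\|\textstyle\sum_tu_tu_t^\top-I\bigr\|>\eta\Bigr]
 \le2k\,e^{-\eta^2/(3\lambda)}\qquad(0<\eta\le1).
\end{equation}
Since $m^2=o(n)$, we may take the sampled indices $i_1,\dots,i_m$ to be
independent and uniform. This changes probabilities by $o(1)$.

\paragraph{The instance.}
Identify the index group additively with $\F_d^3$, and let
\[
 J_0=\{(t,0,0):t\in\F_d\},\qquad J_1=\{(t,t^3,1):t\in\F_d\}.
\]
These sets are disjoint, and $J_0$ is a subgroup. In $J_1$, the sum of two
distinct elements determines the pair, because
$t^3+t'^3=(t+t')^3+tt'(t+t')$.

Let the columns of $E_0,E_1\in\R^{n\times d}$ be the coordinate vectors indexed
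by $J_0,J_1$. Put
\[
 A_\phi=\cos\phi\,E_0+\sin\phi\,E_1,\qquad
 \dot A_\phi=-\sin\phi\,E_0+\cos\phi\,E_1.
\]
The matrix $[A_\phi,\dot A_\phi]$ has orthonormal columns. Take $A=A_\phi$ and
$b=\dot A_\phi a$, with the angle $\phi$ and the unit vector $a$ chosen below.
Then $x^*=0$ and $\|A^\dagger\|=\|r\|=1$. Define
\[
 W=S^\top S-I,\qquad \Delta_\phi=A_\phi^\top WA_\phi,\qquad
 \Gamma_\phi=A_\phi^\top W\dot A_\phi.
\]
Whenever $\|\Delta_\phi\|<1$, we have $x'=Xa$ with
$X=(I+\Delta_\phi)^{-1}\Gamma_\phi$.

\paragraph{The bias.}
Let $F(x)=x-x^2/2+x^3/3-x^4/4$. Since
$\frac{d}{d\phi}\Delta_\phi=\Gamma_\phi+\Gamma_\phi^\top$,
\begin{equation}\label{deriv}
 \Psi_\phi:=\tr\bigl[(I-\Delta_\phi+\Delta_\phi^2-\Delta_\phi^3)\Gamma_\phi\bigr]
 =\frac12\,\frac{d}{d\phi}\tr F(\Delta_\phi).
\end{equation}
The matrices $\Delta_0$ and $\Delta_{\pi/2}$ are the principal submatrices of
$W$ on $J_0$ and $J_1$. We have $W_{kk}=0$, and
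$W_{kl}=\sigma_k\sigma_lf(k+l)$ for $k\ne l$, where
$f(s)=\frac1m\sum_t\chi_{i_t}(s)$. So at either endpoint, $\tr\Delta=0$, and
$\tr\Delta^j$ is the sum of $f(s_1)\cdots f(s_j)$ over closed walks
$k_1,\dots,k_j,k_{j+1}=k_1$ in $J_0$ or $J_1$ with nonzero steps
$s_l=k_l+k_{l+1}$.

The steps sum to zero, and $\E\chi_{i_t}(s)=0$ for $s\neq0$. When we expand the
product, a sample that occurs only once therefore contributes zero. Hence
\[
 \E f(s_1)\cdots f(s_j)=
 \begin{cases}
 m^{1-j},&j=2,3,\\
 m^{-3}\bigl[1+(m-1)(\mathbf 1_{s_1=s_2}+\mathbf 1_{s_1=s_3}
 +\mathbf 1_{s_1=s_4})\bigr],&j=4.
 \end{cases}
\]
The conditions $s_1=s_2$ and $s_1=s_4$ just say $k_1=k_3$ and $k_2=k_4$. So
only the condition $s_1=s_3$, that is, $k_1+k_2=k_3+k_4$, distinguishes the two
sets. In $J_0$ it holds for $d(d-1)^2$ walks: choose $k_1$ and nonzero
$s_1,s_2$ freely. In $J_1$ it forces $k_3=k_1$ and $k_4=k_2$, giving $d(d-1)$
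walks. Therefore
\[
 \E\tr F(\Delta_{\pi/2})-\E\tr F(\Delta_0)=\frac{(m-1)\,d(d-1)(d-2)}{4m^3}.
\]
By \eqref{deriv} and the mean value theorem, some deterministic
$\phi\in(0,\pi/2)$ has
\begin{equation}\label{bias}
 \frac1d\,\E\Psi_\phi=\frac{(m-1)(d-1)(d-2)}{4\pi m^3}
 =(1+o(1))\frac{d^2}{4\pi m^2}.
\end{equation}
Fix this $\phi$ and drop it from the notation.

\paragraph{Concentration.}
Let $W_J$ be the principal submatrix of $W$ on $J=J_0\cup J_1$. Then
$\|\Delta\|,\|\Gamma\|\le\|W_J\|\le2d$ always. By \eqref{chernoff} with
$\lambda=2d/m$, applied for each fixed $D$, we have
$\|W_J\|\le\eta:=C\sqrt{d\log d/m}=o(1)$ with probability at least
$1-d^{-20}$. On this event,
\begin{equation}\label{rem}
 \|X\|\le2\eta,\qquad |\tr X-\Psi|=|\tr(\Delta^4X)|\le2d\eta^5.
\end{equation}

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds $\Var\Psi$ by the
sum of the mean squared changes caused by resampling one independent variable.
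Resampling one $i_t$ changes $W_J$ by at most $4d/m$ in nuclear norm. Flipping
one of the $2d$ signs in $J$ changes it by at most $4\|W_J\|$ in nuclear norm.
If the old and new $W_J$ both have spectral norm at most $\eta$, telescoping
the products in \eqref{deriv} shows that $\Psi$ changes by at most $10$ times
this amount. Otherwise we use $|\Psi|\le64d^5$. Thus
\[
 \Var\Psi\lesssim m(d/m)^2+d\eta^2+(m+2d)\,d^{10}d^{-20}\lesssim d\eta^2.
\]

Now draw $a$ uniformly from $\{\pm d^{-1/2}\}^d$. Given $S$ satisfying
\eqref{rem}, the variable $\ip{a,x'}=a^\top Xa$ has mean $\tr X/d$ and variance
at most $2\|X\|_F^2/d^2\le8\eta^2/d$. Our range of $m$ gives
$\eta^5+\eta/\sqrt d=o(d^2/m^2)$. So \eqref{bias}, \eqref{rem} and Chebyshev's
inequality give $\ip{a,x'}=(1+o(1))d^2/(4\pi m^2)$ with probability $1-o(1)$.
By averaging, the same holds for some fixed $a$. Finally, replace $A$ by $AO$,
where $O$ is orthogonal and $Oe_1=a$. The first coordinate of the new sketched
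solution is $\ip{a,x'}$.
\qed

\section{The unmodified SRHT: proof of Theorem~\ref{thm:plain}}\label{sec:plain}

Return to the unit vectors $\alpha,\rho$ of Section~\ref{sec:main}, and fix $D$
satisfying \eqref{flat}. With $\beta=\max_iP_{ii}$, we have
\begin{equation}\label{diag}
 |P_{ii}-\tau|\lesssim\frac{L\sqrt d}{n},\qquad
 \beta\lesssim\frac{Ld}{n},\qquad |P_{ij}|\le\beta\le\frac qL,\qquad
 \sum_jP_{ij}^2\le\beta.
\end{equation}
As in Step 2, we may take the $\omega_i$ independent Bernoulli$(q)$, at the
cost of a factor $n+1$ in the failure probability. With suitable constants,
each probabilistic estimate below fails with probability at most
$(\delta/2n)^{C}$. This absorbs that factor and all union bounds.

Put $\zeta_i=\omega_i/q-1$ and $Z=\diag(\zeta_i)$. Apply \eqref{chernoff} on
the span of $\rho$ and the range of $P$, with $\lambda\lesssim Ld/m$. It gives
$\|PZP\|,\|PZ\rho\|\le\eta$, where $\eta=O(L\sqrt{d/m})\le1/2$. By
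\eqref{normal}, $y=PZ\rho-PZPy$. Hence $\|y\|\le2\eta$, and iterating gives
\[
 |\ip{\alpha,y}|\le|t_1|+|t_2|+|t_3|+2\eta^4,\qquad
 t_k=\alpha^\top(PZ)^k\rho.
\]
We show that $|t_k|\lesssim L^{3/2}/\sqrt m$ for $k\le3$. The total error is
then $O(L^{3/2}/\sqrt m+L^4d^2/m^2)$, which proves the theorem.

\paragraph{Chains.}
For $1\le k\le3$, call a sum
$\sum c_{i_1\dots i_k}\zeta_{i_1}\cdots\zeta_{i_k}$ over distinct indices a
\emph{chain} if its coefficients are fixed and
\[
 |c_{i_1\dots i_k}|\lesssim\frac Ln\,|P_{i_1i_2}|\cdots|P_{i_{k-1}i_k}|.
\]
We claim that a chain is $O(L^{3/2}/\sqrt m)$ with high probability. The
decoupling theorem \cite[Theorem 1]{PM} says that such a sum $G$ satisfies
$\Pr[|G|\ge t]\le C\Pr[C|G'|\ge t]$, where $G'$ uses an independent copy of
$\zeta$ in each of the $k$ positions. Bernstein's inequality \cite{BLM} gives,
for fixed $c$ and with high probability,
\[
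 \Bigl|\sum_jc_j\zeta_j\Bigr|\lesssim\sqrt{L/q}\,\|c\|+(L/q)\|c\|_\infty.
\]
By \eqref{diag}, this is $O(1)$ if $|c_j|\le|P_{ij}|$ for a fixed $i$ and all
$j$. So in $G'$ we can sum out $i_k,\dots,i_2$ in turn, with a union bound over
the remaining indices. Each summation removes one factor $|P_{\cdot\cdot}|$
from the coefficient bound. We are left with a linear form with coefficients
$O(L/n)$. It is $O(L^{3/2}/\sqrt m+L^2/m)$, which proves the claim.

\paragraph{Repeated indices.}
The term $t_1$ is a chain, as are the parts of $t_2$ and $t_3$ with distinct
indices. Since $\zeta_i$ takes two values, for $s=2,3$ we can write
$\zeta_i^s=\E\zeta_i^s+c_s\zeta_i$ with $|\E\zeta_i^s|,|c_s|\le q^{1-s}$.
Substitute this in the other parts. The terms containing $c_s$ form chains,
because the factor $q^{1-s}$ is absorbed by $s-1$ spare entries of $P$. What
remains is the constants $\E t_2,\E t_3$ and three linear forms from $t_3$.

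Since $\ip{\alpha,\rho}=0$ and $\sum_i|\alpha_i\rho_i|\le1$, the constants
satisfy
\[
 |\E t_k|=\Bigl|\E\zeta_1^k\sum_i\alpha_i\rho_i
 (P_{ii}^{k-1}-\tau^{k-1})\Bigr|
 \lesssim\frac{L\sqrt d}{m}\le\frac{L}{\sqrt m}\qquad(k=2,3).
\]
In the three linear forms, the coefficient of $\zeta_j$ is
$\E\zeta_1^2\le1/q$ times, respectively,
\[
 \sum_{i\ne j}\alpha_i\rho_iP_{ij}^2,\qquad
 \rho_j\sum_{i\ne j}P_{ji}P_{ii}\alpha_i,\qquad
 \alpha_j\sum_{i\ne j}P_{ji}P_{ii}\rho_i.
\]
The first is $O(qL/n)$ by \eqref{flat} and \eqref{diag}. So are the other two.
Indeed, for $u\in\{\alpha,\rho\}$ we have $Pu\in\{u,0\}$, and
\[
 \sum_{i\ne j}P_{ji}P_{ii}u_i
 =\tau(Pu)_j-P_{jj}^2u_j+\sum_iP_{ji}(P_{ii}-\tau)u_i
 =O\bigl(q\sqrt{L/n}\bigr),
\]
since the last sum is $O(\sqrt\beta\,L\sqrt d/n)$ by Cauchy--Schwarz. Thus all
three linear forms are chains.
\qed

\section{Sampling with replacement}\label{sec:repl}

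The definition in \cite{PSW} can also be read as sampling with replacement.
Theorem~\ref{thm:false} was proved in that model too.

For Theorem~\ref{thm:plain}, pad the input with zeros to the least power of two
$n'\ge\max(n,m^2/\delta)$. With replacement, padding does not change the law of
the sketched problem. In dimension $n'$ no row is repeated, except with
probability $\delta$. Since $\log(2n'/\delta)\lesssim L$, the theorem carries
over.

Theorem~\ref{thm:main} carries over for $m\le n/4$, because Lemma~\ref{lem}
holds with other constants when $4d\le m\le n/4$. The multiplicities $\omega_i$
are now independent Poisson$(q)$ variables conditioned on having sum $m$, an
event of probability $\gtrsim m^{-1/2}$. Put
\[
 g_i=\frac{\omega_i}{c+\tau\omega_i},\qquad \xi_i=\frac{g_i-1}{1-\tau},
\]
with $c\in[q/2,q]$ chosen so that $\E g_i=1$ in the Poisson model. Such a $c$
exists, since $\E g_i\le1$ at $c=q$ and $\E g_i\ge\frac43e^{-q}>1$ at $c=q/2$.

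Step 1 holds because $z+v=\frac{1-\tau}{c}\,\Omega z$. In Step 2, either
$g_i=0$ or $g_i\ge2$. So $(g_i-1)^s\ge g_i-1$ for odd $s$, and all moments of
$\xi_i$ are nonnegative. Since $0\le qg_i\le2\omega_i$, the variable
$Y=q\sum_i(g_i-1)$ satisfies $\E e^{tY}\le e^{O(mt^2)}$ for $|t|\le1$. This
gives $\E Y^s\le2(Csm)^{s/2}$ as before. In Step 3, $\sum_i|\xi_i|\le6n$. The
rest of the proof is unchanged.

\end{document}
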